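# Counting and locating the spectral bands of the Camassa–Holm problem with a sign-changing distributional weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gesztesy and Weikard gave a sufficient condition for the periodic left-definite problem $-y''+qy=\lambda ry$, with $r$ a signed measure, to have infinitely many positive or negative bands. For every real periodic $r\in H^{-1}_{\rm loc}$ we find the exact number of bands of each sign. We also locate each band by an explicit formula, up to a factor independent of $r$ and of the band index. The method gives a Muckenhoupt-type criterion for the one-sided Hardy inequality with a sign-changing weight, and a criterion for discreteness of the positive spectrum of any generalized indefinite string. The main tool is a decomposition of the square of a Sobolev function into nonnegative atoms with nonnegative coefficients.

## 1. The problem and previous results

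We consider

$$-y''+qy=\lambda ry+\lambda^2\nu y. \tag{1}$$

Here $q,r\in H^{-1}_{\rm loc}$ are real and $\nu\ge0$ is a locally finite measure. We write $r=w'$ with real $w\in L^2_{\rm loc}$, so that $r(g)=-\int wg'$. The case $\nu=0$ is the problem studied in [8]. The term with $\nu$ arises for the conservative Camassa–Holm flow.

Suppose that the coefficients are periodic, $T=-d^2/dx^2+q$ has a positive lower bound, $\nu=0$, and $r=r_+-r_-$ is a signed measure. Gesztesy and Weikard [8, Theorem 4.6] proved that the bands accumulate at $\pm\infty$ unless $r_\pm$ has finite support modulo the period. Their theorem gives no estimate for the position of the bands.

The strongest related results I know are the following.

* **Floquet theory.** Eckhardt, Kostenko and Nicolussi [6] developed it for (1) with $q=1/4$ and general $r,\nu$. They obtained trace formulas and lower bounds for the moduli of the periodic and antiperiodic eigenvalues.
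* **Special weights.** Weyl asymptotics are classical for integrable weights and for measures [2, 3], but they detect only the absolutely continuous part of the weight. Self-similar weights in $H^{-1}$ are treated in [17].
* **Nonnegative weights.** The first eigenvalue and discreteness are governed by the Kac–Krein and Muckenhoupt criteria [10, 15]. Kesseböhmer and Niemann [11] found the growth exponent of the eigenvalues for every finite positive measure.
* **General weights, both signs together.** Criteria for boundedness, compactness and Schatten classes of index $p>1$ are in [1, 5, 13, 16]. Langer, Reiffenstein and Woracek [12] cover $p\le1$ as well, for all canonical systems. They determine a Stieltjes transform of the counting function $\#\{|\lambda_n|<t\}$ up to universal constants. These results do not separate the two signs.
* **General weights, one sign.** The inequality $r(|f|^2)\le C\int|f'|^2$ is characterized implicitly, by solvability of a Riccati inequality; see [14, §§2.3–2.4].

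The results below give explicit upper and lower bounds, of the same order, for each eigenvalue of each sign. They apply to all coefficients in (1). To my knowledge such bounds are new even for the first positive eigenvalue of a general smooth sign-changing weight. The constants are not optimized.

## 2. Results

Fix the $C^1$ function

$$\varphi(t)=\begin{cases}1-t^2/2,&|t|\le1,\\ (2-|t|)^2/2,&1\le|t|\le2,\\ 0,&|t|\ge2.\end{cases}$$

Let $I$ be a bounded open interval with midpoint $x_I$. Write $\frac12I$ for its middle half, and put $\varphi_I(x)=\varphi(4(x-x_I)/|I|)$. Define

$$X(I)=|I|\,r(\varphi_I),\qquad R(I)=\min_{c\in\mathbb R}\Big(\frac{|I|}2\int_{\frac12I}|w-c|^2\Big)^{1/2},\qquad V(I)=|I|\,\nu(\varphi_I),$$

$$\Phi_\pm=R\pm X,\qquad \Psi_\pm=\tfrac12\Big(\Phi_\pm+\sqrt{\Phi_\pm^2+4V}\Big).$$

For $\nu=0$ this is simply $\Psi_\pm=\max(R\pm X,0)$. Finally, put

$$\beta_n^\pm=\sup\Big\{\min_{1\le j\le n}\Psi_\pm(I_j):\ I_1,\dots,I_n\text{ pairwise disjoint}\Big\}. \tag{2}$$

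The admissible intervals are specified below. **Theorems 1 and 2 remain true, with the same constants, if (2) is restricted to the countable family**

$$\mathcal D=\{I_{k,j}=2^{-k}(j-2,j+2):\ k,j\in\mathbb Z\}.$$

Throughout, $M\ge2$ is the absolute constant of Proposition 4.

### The periodic problem

Rescale so that $q,r,\nu$ have period $1$, and put $\mathbb T=\mathbb R/\mathbb Z$. Assume that $T$ has a positive lower bound. Since $q$ is infinitesimally form bounded [8, Theorem 3.1], there are constants $0<\kappa_1\le1\le\kappa_2$ with

$$\kappa_1\|f\|_{H^1}^2\le\mathfrak t[f]:=\int|f'|^2+q(|f|^2)\le\kappa_2\|f\|_{H^1}^2,\qquad f\in H^1(\mathbb R). \tag{3}$$

List the eigenvalues of (1) under the condition $y(x+1)=e^{i\theta}y(x)$, with multiplicity, as

$$\dots\le-\lambda_2^-(\theta)\le-\lambda_1^-(\theta)<0<\lambda_1^+(\theta)\le\lambda_2^+(\theta)\le\cdots.$$

Put $\lambda_n^\pm(\theta)=\infty$ if that eigenvalue does not exist. The ranges of the finite functions $\pm\lambda_n^\pm$ are the *bands*. Their union is the conditional stability set, that is, the set of $\lambda$ for which (1) has a nontrivial bounded solution.

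Let $S_\pm\subset\mathbb T$ be the set of points having no neighbourhood on which both $\pm r\le0$ (as a distribution) and $\nu=0$. In (2), use open arcs of $\mathbb T$ of length at most $1$.

**Theorem 1.**

(a) *The bands are nondegenerate compact intervals with disjoint interiors. There are exactly $\#S_+$ positive and $\#S_-$ negative bands, where $\#S_\pm\in\{0,1,\dots,\infty\}$.*

(b) *For every $n\ge1$, every $\theta$ and either sign, with $1/0=\infty$,*

$$\boxed{\ \frac{\kappa_1^2}{15M\,\beta_n^\pm}\le\lambda_n^\pm(\theta)\le\frac{18\kappa_2}{\beta_n^\pm}.\ }$$

(c) *Let $\nu=0$. The kernel of $T^{-1/2}rT^{-1/2}$ is $T^{1/2}\{f\in H^1(\mathbb R):f=0\text{ on }\operatorname{supp}r\}$. On the orthogonal complement of the kernel, the spectrum is purely absolutely continuous of multiplicity two.*

Part (b) is the main result. For a signed measure and $\nu=0$ we have $S_\pm=\operatorname{supp}r_\pm$, so (a) contains the Gesztesy–Weikard condition and its converse. The class $H^{-1}_{\rm loc}$ is the largest class of periodic distributions $r$ for which $T^{-1/2}rT^{-1/2}$ is bounded [8, Theorem 3.1].

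Part (c) is routine Floquet theory. It shows that the assertion of empty point spectrum in [8, Theorem 4.6] must exclude the point $0$ when $\operatorname{supp}r\ne\mathbb R$.

### Arbitrary intervals

Put

$$Q_\lambda[f]=\int|f'|^2+q(|f|^2)-\lambda r(|f|^2)-\lambda^2\nu(|f|^2).$$

**Theorem 2.** *Let $\Omega$ be any open interval, let $q=0$, and let $r,\nu$ be as in (1) on $\Omega$. Use intervals $I\Subset\Omega$ in (2). Let $N(\lambda)$ be the supremum of the dimensions of subspaces of $H^1_c(\Omega)$ on which $Q_\lambda$ is negative definite. Put $\lambda_n=\inf\{\lambda>0:N(\lambda)\ge n\}$. Then, in $[0,\infty]$,*

$$\frac1{M\beta_n^+}\le\lambda_n\le\frac{16}{\beta_n^+}. \tag{4}$$

*In particular:*

(a) *The least $C\ge0$ such that $r(|f|^2)\le C\int|f'|^2$ on $H^1_c(\Omega)$ satisfies*

$$\frac B{16}\le C\le MB,\qquad B=\sup_{I\Subset\Omega}\max\big(R(I)+X(I),0\big).$$

(b) *Let $(L,r,\nu)$ be a generalized indefinite string [4]. That is, $\Omega=(0,L)$ with $L\le\infty$, $w\in L^2_{\rm loc}[0,L)$, and $\nu$ is locally finite on $[0,L)$. Then $N(\lambda)$ is the rank of the spectral projection of the string onto $(0,\lambda)$. This rank is finite for all $\lambda>0$ if and only if*

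$$\lim_{x\to L}\ \sup_{I\Subset(x,L)}\Psi_+(I)=0. \tag{5}$$

*In that case (4) estimates every positive eigenvalue. No assumption is made on the negative spectrum.*

Both terms in $R+X$ are needed. For $w=\sin mx$ on $(0,1)$ we have $|X|\le16/m$, while $\sup R$ stays bounded away from zero as $m\to\infty$. For $r\le0$, the term $R$ can be arbitrarily large, but $R+X\le0$.

### Growth exponents

In the periodic setting, let $\rho_\pm=\inf\{p>0:\sum_n\lambda_n^\pm(0)^{-p}<\infty\}$.

**Theorem 3.** *We have*

$$\rho_\pm=\inf\Big\{p>0:\ \sum_{k\ge2}\ \sum_{0\le j<2^k}\Psi_\pm(I_{k,j})^p<\infty\Big\}. \tag{6}$$

*For each fixed $q$, the pairs $(\rho_+,\rho_-)$ that occur form exactly the set*

$$[0,\tfrac12]^2\cup\{(\rho,\rho):\tfrac12<\rho\le1\}.$$

*All of them occur with $\nu=0$.*

Formula (6) extends the exponent formula of [11] to sign-changing distributions. The threshold $1/2$ is familiar from $\cos\pi\rho$ theorems and the theory of Volterra operators [9], and I do not claim that phenomenon as new.

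## 3. A positive atomic decomposition

An *$I$-atom* is a function

$$A=\varphi_I+h,\qquad h\in H_0^1(\tfrac12I)\text{ real},\qquad |I|\int h'^2\le\tfrac12.$$

For such $h$ we have $\|h\|_\infty^2\le\frac{|I|}8\int h'^2\le\frac1{16}$. Since $\varphi_I\ge\frac12$ on $\frac12I$,

$$\tfrac12\varphi_I\le A\le\tfrac32\varphi_I. \tag{7}$$

The derivatives $h'$ range over the mean-zero functions on $\frac12I$ with $L^2$ norm at most $(2|I|)^{-1/2}$. Therefore

$$\max_A\,|I|\,r(A)=\Phi_+(I). \tag{8}$$

The function $\varphi'^2/\varphi$ equals $2$ for $1<|t|<2$ and is at most $2t^2$ for $|t|\le1$. Hence $\int_I\varphi_I'^2/\varphi_I\le64/(3|I|)$. It follows that $\sqrt A\in H_0^1(I)$ and

$$\int\big|(\sqrt A)'\big|^2\le\frac12\int_I\frac{(\varphi_I'+h')^2}{\varphi_I}\le\frac{(\sqrt{64/3}+1)^2}{2|I|}<\frac{16}{|I|}. \tag{9}$$

The next proposition is the key step. Its coefficients are nonnegative, so an upper bound for $r$ on atoms passes to $f^2$ without any lower bound on $r$.

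**Proposition 4.** *There is an absolute constant $M\ge2$ with the following property. Let $(a,b)$ be bounded, and let $f\in H_0^1(a,b)$ be positive on $(a,b)$. Then there are numbers $c_I\ge0$ and $I$-atoms $A_I$, indexed by $I\in\mathcal D$ with $I\Subset(a,b)$, such that*

$$f^2=\sum_Ic_IA_I\quad\text{in }H_0^1(a,b),\qquad\sum_I\frac{c_I}{|I|}\le M\int f'^2.$$

The proof uses a stopping-time scale function in the spirit of Otelbaev's function (see [7]), built here from $f'/f$. It then applies spline quasi-interpolation at that scale.

*Proof.* The symbols $\lesssim$ and $\asymp$ involve only absolute constants. In particular, these constants do not depend on the parameter $\varepsilon$ introduced below. Put $g=f^2$.

**Step 1: a local scale.** The function $f'/f$ is locally square integrable. It is not square integrable near either endpoint, because $\log f\to-\infty$ there. We can therefore choose increasing points $t_j$, $j\in\mathbb Z$, tending to $a$ and $b$ at the two ends, such that

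$$\ell_j\int_{t_{j-1}}^{t_j}(f'/f)^2=1,\qquad\ell_j=t_j-t_{j-1}.$$

By Cauchy–Schwarz, $\log f$ varies by at most $1$ on $[t_{j-1},t_j]$. Consequently

$$\sum_j\frac{g(t_j)}{\ell_j}\lesssim\int f'^2. \tag{10}$$

For $x\in(a,b)$ define

$$d(x)=\tfrac12\max_j\operatorname{dist}\big(x,\mathbb R\setminus(t_{j-1},t_{j+1})\big),\qquad B_x=(x-d(x),x+d(x)).$$

The function $d$ is positive and $\frac12$-Lipschitz, and $B_x\Subset(a,b)$.

For a maximizing $j$ we have $(x-2d(x),x+2d(x))\subset(t_{j-1},t_{j+1})$. Thus $B_x$ meets at most two partition intervals, and each one it meets has length at least $d(x)$. Hence

$$\int_{B_x}(f'/f)^2\le\frac2{d(x)}. \tag{11}$$

In particular $g\asymp g(x)$ on $B_x$. Also $\frac12d(x)\le d\le\frac32d(x)$ on $B_x$.

On the left half of $(t_{j-1},t_j)$ we have $2d(x)\ge\min(x-t_{j-2},\ell_j/2)$. On the right half, $2d(x)\ge\min(t_{j+1}-x,\ell_j/2)$. Therefore

$$\int_{t_{j-1}}^{t_j}d^{-2}\lesssim\ell_{j-1}^{-1}+\ell_j^{-1}+\ell_{j+1}^{-1}.$$

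The values of $g$ on neighbouring partition intervals are comparable, so (10) gives

$$\int_a^b\frac g{d^2}\lesssim\int f'^2. \tag{12}$$

**Step 2: two approximations with the same coefficients.** Let $0<\varepsilon<1/8$ and $\eta(s)=\max(1-|s|,0)$. Define

$$g_k(x)=g(x)\,\eta\big(k+\log_2(\varepsilon d(x))\big)$$

on $(a,b)$, and $g_k=0$ elsewhere. Then $\sum_kg_k=g$. For $I=I_{k,j}$ put

$$c_I=\tfrac12g_k(x_I),\qquad\Lambda_I(x)=2\eta(2^kx-j).$$

The function $\Lambda_I$ vanishes outside $\frac12I$. At each level $k$,

$$\sum_j\varphi_{I_{k,j}}=\sum_j\Lambda_{I_{k,j}}=2. \tag{13}$$

Call $I$ *active* if $c_I>0$. An active interval satisfies

$$2\varepsilon d(x_I)<|I|<8\varepsilon d(x_I),\qquad\overline I\subset B_{x_I}. \tag{14}$$

The active intervals therefore form a locally finite family in $(a,b)$. Set

$$G=\sum_Ic_I\varphi_I,\qquad F=\sum_Ic_I\Lambda_I.$$

We claim that, almost everywhere on $(a,b)$,

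$$|G-g|+|F-g|+\varepsilon d\,(|G'|+|F'|)\lesssim\sqrt\varepsilon\,g. \tag{15}$$

Fix $x$ and put $\delta=\varepsilon d(x)$. At most four levels $k$ satisfy $\delta/4<2^{-k}<4\delta$, and they include all levels with $g_k(x)\ne0$. Let $\mathcal F_x$ be the set of intervals of these levels that contain $x$. It has at most $16$ members. By (14), it includes every active interval containing $x$.

For $I=I_{k,j}\in\mathcal F_x$ we have $|x_I-x|<8\delta<d(x)$. By (11) and the Lipschitz bound on $d$,

$$|\log g(x_I)-\log g(x)|\le8\sqrt\varepsilon,\qquad\Big|\frac{d(x_I)}{d(x)}-1\Big|\le4\varepsilon.$$

Hence $|g_k(x_I)-g_k(x)|\lesssim\sqrt\varepsilon\,g(x)$. Identity (13) and its derivative give

$$G(x)-g(x)=\frac12\sum_{I=I_{k,j}\in\mathcal F_x}\big(g_k(x_I)-g_k(x)\big)\varphi_I(x),$$

$$G'(x)=\frac12\sum_{I=I_{k,j}\in\mathcal F_x}\big(g_k(x_I)-g_k(x)\big)\varphi_I'(x).$$

The same formulas hold for $F$, with $\Lambda_I$ in place of $\varphi_I$. Since $|\varphi_I'|,|\Lambda_I'|\lesssim1/\delta$ for $I\in\mathcal F_x$, this proves (15).

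**Step 3: absorbing the error.** For $\varepsilon$ below an absolute constant, (15) gives $F\ge g/2$. Then $u=(g-G)/F$ belongs to $H^1_{\rm loc}(a,b)$ and satisfies

$$|u|\lesssim\sqrt\varepsilon,\qquad|u'|=\frac{|g'-G'-uF'|}F\lesssim\frac{|f'|}f+\frac1{\sqrt\varepsilon\,d}.$$

For active $I$, (11) and (14) imply

$$|I|\int_Iu'^2\lesssim\frac{|I|}{d(x_I)}+\frac{|I|^2}{\varepsilon\,d(x_I)^2}\lesssim\varepsilon.$$

Thus $h_I=u\Lambda_I$ lies in $H_0^1(\frac12I)$ and satisfies $|I|\int h_I'^2\lesssim\varepsilon$.

Now fix $\varepsilon$ as an absolute constant so small that $|I|\int h_I'^2\le\frac12$. Then $A_I=\varphi_I+h_I$ is an atom, and pointwise

$$\sum_Ic_IA_I=G+uF=g.$$

**Step 4: cost and convergence.** On an active interval $I$ we have $g\asymp g(x_I)$ and $d\asymp|I|/\varepsilon$. Hence

$$\frac{c_I}{|I|}\lesssim\varepsilon^{-2}\int_I\frac g{d^2}.$$

Each point lies in at most $16$ active intervals. So (12) gives $\sum c_I/|I|\lesssim\varepsilon^{-2}\int f'^2$, which is the required bound.

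Finally, $\sum c_I^2\|A_I'\|_2^2\lesssim\|g\|_\infty\sum c_I/|I|<\infty$. Together with the bounded overlap, this proves convergence in $H_0^1(a,b)$. ∎

**Lemma 5.**

(i) *If $\Psi_+(I)\ge s>0$, there is a real $f\in H_0^1(I)$ such that*

$$\int f'^2<\frac{16}{|I|},\qquad r(f^2)+\lambda\nu(f^2)\ge\frac s{|I|}\quad\text{for all }\lambda\ge\frac2s.$$

(ii) *Let $f$ be as in Proposition 4, with $r,\nu$ defined near $[a,b]$. Let $\lambda>0$ and $0<\kappa\le1$, and suppose that*

$$\kappa\int f'^2\le\lambda r(f^2)+\lambda^2\nu(f^2).$$

*Then some $I\in\mathcal D$ with $I\Subset(a,b)$ satisfies $\Psi_+(I)\ge\kappa/(M\lambda)$.*

*Proof.* For $s>0$, the inequality $\Psi_+\ge s$ is equivalent to $\Phi_++V/s\ge s$.

(i) Take $f=\sqrt A$, where $A$ attains the maximum in (8). Then apply (7) and (9).

(ii) Put $s=\kappa/(M\lambda)$, so that $\frac32\lambda\le1/s$. Suppose that $\Psi_+(I)<s$ for all the intervals in question. By (7) and (8), each of their atoms satisfies

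$$|I|\big(r(A)+\lambda\nu(A)\big)\le\Phi_+(I)+\tfrac32\lambda V(I)<s.$$

Both $r$ and $\nu$ are continuous functionals on $H_0^1(a,b)$. Proposition 4 therefore gives

$$r(f^2)+\lambda\nu(f^2)<sM\int f'^2=\frac\kappa\lambda\int f'^2,$$

a contradiction. ∎

We also record a consequence of Cauchy–Schwarz. With $\mu=w^2\,dx+\nu$ and an absolute constant $C$,

$$\Psi_\pm(I)\le C\big(|I|\,\mu(I)\big)^{1/2}. \tag{16}$$

## 4. Proof of Theorem 2

### Facts from oscillation theory

Fix real $\lambda$ and write $q-\lambda r-\lambda^2\nu=W'$, with $W\in L^2_{\rm loc}$. In terms of $z=y'-Wy$, equation (1) becomes

$$y'=Wy+z,\qquad z'=-W^2y-Wz.$$

This system has locally integrable coefficients and zero trace. So the solution space is two-dimensional, and solutions with a common zero are proportional. Since $(ye^{-\int W})'=ze^{-\int W}$, a nontrivial real solution has isolated zeros and changes sign at each of them.

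Let $y$ be a real solution without zeros in a bounded interval $(a,b)$ whose closure lies in the domain of the equation. Testing the equation with $|f|^2/y$ gives Jacobi's identity

$$Q_\lambda[f]=\int\Big|f'-\frac{y'}yf\Big|^2,\qquad f\in H^1_c(a,b). \tag{17}$$

By density, $Q_\lambda\ge0$ on $H_0^1(a,b)$.

If also $y(a)=y(b)=0$, we call $(a,b)$ a *nodal interval*. Testing the equation with $y1_{(a,b)}$ then gives

$$Q_\lambda\big[\,|y|1_{(a,b)}\big]=0. \tag{18}$$

### Proof of (4) and (a)

Let $0<s<\beta_n^+$. Choose $n$ disjoint intervals with $\Psi_+\ge s$, and put $\lambda=16/s$. Lemma 5(i) supplies a function on each interval with $Q_\lambda[f]<0$. These functions are mutually orthogonal for $Q_\lambda$. Hence $N(\lambda)\ge n$, which proves the upper bound.

Conversely, suppose $N(\lambda)\ge n$. Then $Q_\lambda$ is negative definite on an $n$-dimensional subspace of $H_0^1(a,b)$, for some $(a,b)\Subset\Omega$. Take a nontrivial real solution with $y(a)=0$, and let $k$ be its number of zeros in $(a,b)$.

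By (17), $Q_\lambda\ge0$ on the functions in $H_0^1(a,b)$ that vanish at those zeros. This subspace has codimension $k$, so $k\ge n$. Thus $y$ has at least $n$ nodal intervals. By (18) and Lemma 5(ii), each contains some $I\in\mathcal D$ with $\Psi_+(I)\ge1/(M\lambda)$. This proves the lower bound.

The upper bound allowed arbitrary intervals, and the lower bound produced intervals in $\mathcal D$. So (4) holds for both versions of (2). Part (a) is the case $n=1$, $\nu=0$, in which $C=1/\lambda_1$.

### Proof of (b)

Let $\dot H_0^1$ be the completion of $H^1_c(0,L)$ in the norm $\|f'\|_2$, and put $\mathcal H=\dot H_0^1\oplus L^2(\nu)$. The string is realized by the relation $\mathrm S$ consisting of the pairs $(f,g)\in\mathcal H^2$ with

$$-f_1''=rg_1+\nu g_2\quad\text{on }(0,L),\qquad f_2=g_1\quad\nu\text{-a.e.}$$

This relation is self-adjoint [4, §4]; see also [5, §2].

Let $D=H^1_c(0,L)\oplus L^2_c([0,L),\nu)$, a dense subspace of $\mathcal H$. Define an operator $K_0$ on $D$ by

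$$\langle v,K_0u\rangle=r(\bar v_1u_1)+\int(\bar v_1u_2+\bar v_2u_1)\,d\nu,\qquad v\in\mathcal H. \tag{19}$$

The equations defining $\mathrm S$ say exactly that $\langle f,u\rangle=\langle g,K_0u\rangle$ for all $u\in D$. Thus $K_0^*=\mathrm S^{-1}$. Since $\mathrm S^{-1}$ is self-adjoint, it is the closure of $K_0$.

By the variational principle, the rank of the spectral projection of $\mathrm S$ onto $(0,\lambda)$ is therefore the negative index on $D$ of the form

$$\|u\|^2-\lambda\langle u,K_0u\rangle=Q_\lambda[u_1]+\|u_2-\lambda u_1\|_{L^2(\nu)}^2. \tag{20}$$

That index is $N(\lambda)$. By (4), it is finite for all $\lambda$ exactly when $\beta_n^+\to0$.

If (5) fails, there are infinitely many disjoint intervals on which $\Psi_+$ exceeds a fixed positive number. Hence $\beta_n^+\not\to0$.

If (5) holds and $s>0$, choose $x$ so that $\Psi_+(I)<s$ for all $I\Subset(x,L)$. In a disjoint family of intervals with $\Psi_+\ge s$, at most two have $x$ in their closure. The others lie in $(0,x)$. By (16) and Cauchy–Schwarz, there are at most $Cs^{-1}\big(x\,\mu((0,x))\big)^{1/2}$ of them. Hence $\beta_n^+\to0$. ∎

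## 5. Proof of Theorem 1

Replacing $r$ by $-r$ exchanges the two signs. We therefore treat $\lambda_n=\lambda_n^+$.

**Variational setting.** Let $H_\theta=\{f\in H^1_{\rm loc}:f(x+1)=e^{i\theta}f(x)\}$. For $f\in H_\theta$ we have $|f|^2\in H^1(\mathbb T)$, and we evaluate $\mathfrak t$ and $Q_\lambda$ over $\mathbb T$. The bounds (3) persist on $H_\theta$. To see this, cut $f$ off outside $m$ periods, apply (3), divide by $m$, and let $m\to\infty$.

Formula (19) defines a self-adjoint operator $K_\theta$ on $(H_\theta,\mathfrak t)\oplus L^2(\mathbb T,\nu)$. It is compact, because $|r(|f|^2)|\le C_r\|f\|_\infty\|f\|_{H^1}$ and $H_\theta$ embeds compactly in $C[0,1]$.

The eigenvectors of $K_\theta$ with eigenvalue $1/\lambda$ are the pairs $(y,\lambda y)$, where $y\in H_\theta$ solves (1). The value $\lambda=0$ is excluded by (3). This justifies the enumeration in Section 2. Identity (20) holds for $K_\theta$, so min–max gives, for $\lambda>0$,

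$$\lambda_n(\theta)\le\lambda\iff Q_\lambda\le0\text{ on some }n\text{-dimensional subspace of }H_\theta. \tag{21}$$

For $|\tau|\le\pi$, put $\gamma=1+(|\tau|+\tau^2)/\kappa_1$. Then $\mathfrak t[e^{i\tau x}f]\le\gamma\,\mathfrak t[f]$, and hence $Q_{\gamma\lambda}[e^{i\tau x}f]\le\gamma Q_\lambda[f]$. By (21),

$$\lambda_n(\theta+\tau)\le\gamma\lambda_n(\theta)\le\frac{15}{\kappa_1}\lambda_n(\theta). \tag{22}$$

In particular, $\lambda_n$ is either identically infinite or finite and continuous.

**Proof of (a).** Translation by one period acts on the solution space with determinant $1$. Its half-trace $\Delta(\lambda)$ is entire. A nontrivial bounded solution exists exactly when this map has an eigenvalue of modulus one, that is, when $\lambda$ lies in a band.

For finite $\lambda_n$ we have $\Delta(\lambda_n(\theta))=\cos\theta$ and $\lambda_n(-\theta)=\lambda_n(\theta)$. So $\lambda_n$ is strictly monotone on $[0,\pi]$. The eigenvalues are simple for $0<\theta<\pi$, because the multipliers $e^{\pm i\theta}$ are distinct. Hence the bands are nondegenerate and have disjoint interiors.

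Every neighbourhood of a point of $S_+$ supports a smooth $\chi\ge0$ with $r(\chi)>0$ or $\nu(\chi)>0$. The function $\sqrt\chi$ is Lipschitz, since $\chi'^2\le2\|\chi''\|_\infty\chi$. Moreover $Q_\lambda[\sqrt\chi]<0$ for large $\lambda$. Using disjoint neighbourhoods and (21), we get $\lambda_n<\infty$ whenever $n\le\#S_+$.

Now suppose $\#S_+=k<\infty$, and let $0\ne f\in H_\theta$ vanish on $S_+$. Then $|f|^2$ is an $H^1$ limit of nonnegative smooth functions supported off $S_+$. Hence $r(|f|^2)\le0$ and $\nu(|f|^2)=0$. So $Q_\lambda$ is positive definite on a subspace of codimension $k$, for every $\lambda>0$. By (21), $\lambda_{k+1}=\infty$.

**Upper bound in (b).** Let $0<s<\beta_n^+$, and choose $n$ disjoint arcs with $\Psi_+\ge s$. The functions from Lemma 5(i) satisfy

$$\mathfrak t[f]\le\kappa_2(1+\pi^{-2})\frac{16}{|I|}\le\frac{18\kappa_2}{|I|},$$

by Poincaré's inequality and $|I|\le1$. Extend them to elements of $H_\theta$. For $\lambda=18\kappa_2/s$, the form $Q_\lambda$ is nonpositive on their span. Now apply (21).

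**Lower bound in (b).** We may assume that $\lambda=\lambda_n(n\pi)$ is finite. Choose a real eigenfunction $y$, so that $y(x+1)=(-1)^ny(x)$. Let $k$ be its number of zeros on $\mathbb T$. We claim that $k\ge n$.

Let $E$ be the span of $n$ orthonormal eigenvectors of $K_{n\pi}$ corresponding to $\lambda_1(n\pi),\dots,\lambda_n(n\pi)$. The form (20) is nonpositive on $E$. It vanishes on $E$ only at vectors in the eigenspace for $1/\lambda$.

Let $E_0\subset E$ consist of the vectors whose first component vanishes at all zeros of $y$. Then $\dim E_0\ge n-k$. By (17), the form (20) is nonnegative on $E_0$. This includes the case $k=0$, in which $y$ is periodic and (17) holds on the whole circle.

Every vector of $E_0$ therefore has the form $(f,\lambda f)$, where $f$ solves (1) and $Q_\lambda[f]=0$. If $k\ge1$, then $f$ shares a zero with $y$ and is a multiple of $y$. If $k=0$, the same conclusion follows from (17). Thus $n-k\le1$.

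Since $y$ changes sign at every zero, $k\equiv n\pmod2$. This proves $k\ge n$.

Now apply (3), (18) and Lemma 5(ii), with $\kappa=\kappa_1$, on $n$ nodal arcs of $y$. We obtain $n$ disjoint arcs from $\mathcal D$ with $\Psi_+\ge\kappa_1/(M\lambda)$. By (22),

$$\beta_n^+\ge\frac{\kappa_1}{M\lambda_n(n\pi)}\ge\frac{\kappa_1^2}{15M\lambda_n(\theta)}.$$

As before, both bounds hold for both versions of (2).

**Proof of (c).** The unitary map $T^{-1/2}:L^2(\mathbb R)\to(H^1(\mathbb R),\mathfrak t)$ carries $T^{-1/2}rT^{-1/2}$ to the operator $K$ defined by $\mathfrak t(f,Kg)=r(\bar fg)$.

We have $Kg=0$ exactly when $rg=0$. This forces $r=0$ on the open set $\{g\ne0\}$. Conversely, if $g$ vanishes on $\operatorname{supp}r$, it is an $H^1$ limit of functions supported off $\operatorname{supp}r$. Then $rg=0$. This identifies the kernel.

The Floquet transform $f\mapsto\sum_me^{-im\theta}f(\cdot+m)$ decomposes both forms, so $K\cong\int^\oplus K_\theta\,d\theta/2\pi$. Off its kernel, $K$ is therefore the orthogonal sum of the multiplication operators by $\pm1/\lambda_n^\pm(\theta)$ on $L^2(-\pi,\pi)$, one for each band.

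Each band function is even. Its restriction to $(0,\pi)$ has the smooth inverse $\arccos\Delta$, so preimages of null sets are null. The bands have disjoint interiors. The spectrum is therefore absolutely continuous of multiplicity two. ∎

## 6. Proof of Theorem 3

In this section constants may depend on the coefficients and on $p$. Sums over a level $k\ge2$ run over $0\le j<2^k$.

**Formula (6).** The dyadic version of $\beta_n^+$ is at most the $n$-th largest of the numbers $\Psi_+(I_{k,j})$. By Theorem 1(b), convergence of the sum in (6) implies $\sum_n\lambda_n^+(0)^{-p}<\infty$.

Conversely, suppose that the latter series converges. Then $\beta_n^+\le Cn^{-1/p}$. So a disjoint family of arcs with $\Psi_+\ge s$ has at most $Cs^{-p}$ members.

Each level splits into four disjoint families according to $j\bmod4$. By (16), for $0<s\le1$ at most $C\log(2/s)$ levels contain an arc with $\Psi_+\ge s$. The total number of such arcs is thus at most $Cs^{-p}\log(2/s)$. Hence the sum in (6) converges for every exponent greater than $p$. The negative sign is treated in the same way.

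**Restrictions on the exponents.** For $1<p\le2$, (16) and Hölder's inequality give $\sum_j\Psi_\pm(I_{k,j})^p\le C2^{k(1-p)}$. Thus $\rho_\pm\le1$.

By symmetry, it remains to prove $\rho_-\le\max(\frac12,\rho_+)$. We may assume $\rho_+<1$. Fix $p$ with $\max(\frac12,\rho_+)<p<1$, and put $Y=\max(-X,0)$.

From $X\le\Phi_+\le\Psi_+$ and $V=\Psi_+(\Psi_+-\Phi_+)$, we see that each of $|X|$, $R$ and $\sqrt V$ is at most $\Psi_++Y$. Hence

$$\Psi_-\le3(\Psi_++Y).$$

So it suffices to prove that $Y^p$ is summable over all levels.

Comparing second derivatives verifies the identity

$$4\varphi(t)=\varphi(2t+2)+2\varphi(2t+1)+2\varphi(2t)+2\varphi(2t-1)+\varphi(2t-2).$$

Iterating it $m$ times gives $\varphi_I=\sum_Ja_{IJ}\varphi_J$, where $I$ has level $k$ and $J$ has level $k+m$. The coefficients are nonnegative, vanish unless $J\subset I$, and satisfy $\sum_Ia_{IJ}=1$.

At most four intervals $I$ of level $k$ contain a given $J$. We can therefore assign to $J$ a parent $\hat J$ with $a_{\hat JJ}\ge\frac14$, compatibly with integer translations. Each $I$ contains at most $4\cdot2^m$ intervals $J$.

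We have $X(I)=2^m\sum_Ja_{IJ}X(J)$ and $Y\le\Psi_+-X$. Therefore

$$\frac14\sum_{\hat J=I}Y(J)\le\sum_Ja_{IJ}Y(J)\le2^{-m}Y(I)+\sum_{J\subset I}\Psi_+(J).$$

Put $y_k=\sum_jY(I_{k,j})^p$ and $z_k=\sum_j\Psi_+(I_{k,j})^p$. Hölder's inequality and subadditivity of $t\mapsto t^p$ yield

$$y_{k+m}\le4\cdot2^{m(1-2p)}y_k+16\cdot2^mz_{k+m}.$$

Since $p>\frac12$, we can choose $m$ so that the coefficient of $y_k$ is at most $\frac12$. By (6), $\sum z_k<\infty$. Summing the inequality gives $\sum y_k<\infty$, and hence $\rho_-\le p$.

**Every point of the square occurs.** Given $D_\pm\in[0,1]$, choose Ahlfors $D_\pm$-regular measures $\sigma_\pm$ on $\mathbb T$ with disjoint supports. Point masses, self-similar Cantor measures and Lebesgue measure on an arc provide all these dimensions. Let $r=\sigma_+-\sigma_-$ and $\nu=0$.

If $r$ has one sign on $I$, then $R(I)\le\frac14|I|\,|r|(\frac12I)$. It follows that, for all sufficiently short $I$,

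$$\tfrac12|I|\,\sigma_\pm(\tfrac12I)\le\Psi_\pm(I)\le2|I|\,\sigma_\pm(I).$$

The level sums in (6) are thus comparable to $2^{kD_\pm-kp(1+D_\pm)}$. So $\rho_\pm=D_\pm/(1+D_\pm)$, and these pairs fill $[0,\frac12]^2$.

**Every point of the diagonal occurs.** For $0\le\alpha<1$, take $\nu=0$ and

$$w(x)=\sum_{m\ge1}m^{-2}2^{-\alpha m}\cos(2\pi2^mx).$$

Then $|w(x)-w(x')|\le C|x-x'|^\alpha$. Hence $R(I)+|X(I)|\le C|I|^{1+\alpha}$, and (6) gives $\rho_\pm\le1/(1+\alpha)$.

The middle halves of the intervals of level $k$ cover almost every point of $\mathbb T$ twice. On each of them $\cos(2\pi2^kx)$ has mean zero. By Cauchy–Schwarz,

$$\sum_jR(I_{k,j})\ge2\int_0^1w(x)\cos(2\pi2^kx)\,dx=k^{-2}2^{-\alpha k}.$$

Combining this with the upper bound on $R$ gives, for $0<p<1$,

$$\sum_jR(I_{k,j})^p\ge c\,k^{-2}2^{k(1-p(1+\alpha))}.$$

Since $R\le\max(\Psi_+,\Psi_-)$, we obtain $\max(\rho_+,\rho_-)=1/(1+\alpha)>\frac12$. The restriction already proved forces $\rho_+=\rho_-=1/(1+\alpha)$. ∎
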